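\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Morse theory for nonlocal minimal hypersurfaces]{Generic nondegeneracy and Morse inequalities for nonlocal minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical points of the fractional perimeter of order $s\in(0,1)$ on a closed Riemannian manifold. We show that an arbitrarily small conformal change of the metric makes all the smooth ones nondegenerate. We then develop their Morse theory in the dimensions where nonlocal min-max hypersurfaces are smooth, for instance in dimensions $3$ and $4$ with $s$ close to $1$. For a generic metric there are finitely many hypersurfaces of each index, the strong Morse inequalities hold, and the $p$-th width is attained by a hypersurface of index exactly $p$.
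\end{abstract}

\keywords{Nonlocal minimal surfaces, bumpy metrics, Morse index, Morse inequalities}
\subjclass{53A10, 35R11, 58E05}
\maketitle

\section{Introduction and statement of the results}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, with heat kernel $G_\tau$, and let $s\in(0,1)$. This paper deals with the critical points of the fractional perimeter
\[
P_g(E)=\int_E\int_{E^c}K(x,y)\,dV_y\,dV_x,\qquad
K(x,y)=2\int_0^\infty G_\tau(x,y)\,\frac{d\tau}{\tau^{1+s/2}}.
\]
They were introduced in $\R^n$ by Caffarelli, Roquejoffre and Savin \cite{CRS}, and on manifolds by Caselli, Florit-Simon and Serra \cite{CFS}.

A hypersurface $\Sigma=\partial E$ is \emph{$s$-minimal} if $P=P_g$ is stationary at $E$ along the flow of every smooth vector field. When $\Sigma$ is smooth, the second variation is a quadratic form on $H^{(1+s)/2}(\Sigma)$ with discrete spectrum (see Section \ref{sec:graph}). The \emph{index} of $\Sigma$ is the number of its negative eigenvalues, and $\Sigma$ is \emph{nondegenerate} if $0$ is not an eigenvalue. We identify $E$ with $E^c$, allow $\Sigma$ to be disconnected, and count the empty hypersurface as nondegenerate of index $0$. We call $g$ \emph{bumpy} if all smooth $s$-minimal hypersurfaces are nondegenerate.

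For the area functional, which corresponds to $s=1$, generic metrics are bumpy by a theorem of White \cite{W91}. For such metrics and $3\le n\le7$, the $p$-th min-max value is attained by a minimal hypersurface of index $p$. This is the Morse index conjecture, proved by Marques--Neves \cite{MN} and Zhou \cite{Z}, and by Chodosh--Mantoulidis \cite{CM} in the Allen--Cahn setting for $n=3$. Morse inequalities were then obtained in \cite{MMN}.

Much less is known for $s<1$. In \cite{CFS} an $s$-minimal hypersurface of index \emph{at most} $p$ is constructed for every $p$, and strong compactness theorems are proved. The authors point out that, as far as compactness goes, the problem behaves like finite dimensional Morse theory. A Weyl law and the limit $s\to1$ are studied in \cite{F}, and generic uniqueness and regularity in \cite{DFV}. We know of no result on the following two questions. Are generic metrics bumpy? If they are, does every integer $p$ occur as an index? We answer the first one in every dimension.

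\begin{thm}\label{thm:bumpy}
Let $n\ge2$ and $s\in(0,1)$. Let $\mathcal G$ be the space of all smooth metrics on $M$, or one conformal class, with the $C^\infty$ topology. Then the bumpy metrics contain a dense $G_\delta$ subset of $\mathcal G$.
\end{thm}

For the second question we need the min-max hypersurfaces to be smooth. As in \cite{CFS}, let $n_s^*$ be the least $n\ge3$ for which $\R^n$ contains a nonflat stable $s$-minimal cone that is smooth away from its vertex. One has $n_s^*\ge5$ for $s$ close to $1$; see \cite[Section 1.4]{CFS}.

\begin{thm}\label{thm:morse}
Let $3\le n<n_s^*$ and let $g$ be bumpy. For every $q\ge0$ the number $N_q$ of smooth $s$-minimal hypersurfaces of index $q$ is finite, and
\[
\sum_{q=0}^m(-1)^{m-q}N_q\ \ge\ \sum_{q=0}^m(-1)^{m-q}\qquad\text{for all }m\ge0.
\]
\end{thm}

No bound on the perimeter is imposed in this count. To locate the hypersurfaces, let $\HH=H^{s/2}(M)$ and
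\[
\cE_\e(u)=\frac18\iint_{M\times M}(u(x)-u(y))^2K(x,y)+\e^{-s}\int_MW(u).
\]
Here $W$ is smooth and even, $W(u)=\frac14(1-u^2)^2$ for $|u|\le1$, and $W''$ lies between two positive constants for $|u|\ge1$. If $u_E=\chi_E-\chi_{E^c}$, then $\cE_\e(u_E)=P(E)$. The space $X=(\HH\smallsetminus\{0\})/\pm$ has the homotopy type of $\R P^\infty$. All homology will have coefficients in $\mathbb Z_2$. Put $X^c=\{u\in X:\cE_\e(u)<c\}$ and
\[
\ell_p(\e)=\inf\{c:\ H_p(X^c)\to H_p(X)\text{ is nonzero}\},\qquad \ell_p=\lim_{\e\to0}\ell_p(\e).
\]
The limit exists by monotonicity. The \emph{widths} $\ell_p$ are the homological version of the min-max values used in \cite{GG,CFS}.

\begin{thm}\label{thm:index}
Let $3\le n<n_s^*$ and let $g$ be bumpy. For every $p\ge1$ there is a smooth $s$-minimal hypersurface $\partial E$ of index exactly $p$ with $P(E)=\ell_p$.
\end{thm}

\begin{cor}
Let $n\in\{3,4\}$ and let $s$ be close to $1$. For a generic metric in any conformal class on $M$, each positive integer is the index of at least one, and of only finitely many, smooth $s$-minimal hypersurfaces.
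\end{cor}

The proofs start from an exact formula for the perimeter, given in Section \ref{sec:graph}. It comes from the nonlocal calibrations of Cabr\'e \cite{C} and Pagliari \cite{P}. In Section \ref{sec:metric} we show that every element of the kernel of the second variation is detected at first order by some conformal perturbation. This gives Theorem \ref{thm:bumpy} in Section \ref{sec:proof1}. In Section \ref{sec:min} we prove a nonlocal version of White's strong minimax property \cite{W94}. In Section \ref{sec:level} we use it to compute how the homology of $X^c$ changes across a critical level, with no need for fine estimates on Allen--Cahn solutions. Theorems \ref{thm:morse} and \ref{thm:index} follow in Section \ref{sec:proof2}. Two standard kernel estimates are verified in the appendix.

\section{Perturbations of the hypersurface}\label{sec:graph}

We write $d$ for the distance on $M$.

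\begin{lem}\label{lem:K}
We have $C^{-1}\le d^{\,n+s}K\le C$ and, in local coordinates,
\[
K(x,x+w)=c_{n,s}|w|_{g(x)}^{-n-s}+K_1(x,w),\qquad
|\partial_x^\alpha\partial_w^\beta K_1|\le C_{\alpha\beta}|w|^{1-n-s-|\beta|}.
\]
The constants are locally uniform in $g$. Off the diagonal, $K$ and its derivatives depend continuously on $g$.
\end{lem}

Let $E_0$ be a smooth open set with boundary $\Sigma$. A \emph{collar} is a smooth identification of a neighborhood of $\Sigma$ with $\Sigma\times(-4,4)$, with coordinates $(\sigma,t)$, in which $E_0=\{t<0\}$. We fix a metric on $\Sigma$, with distance $|\sigma-\sigma'|$ and measure $d\sigma$, and write $dV=J\,d\sigma\,dt$. We denote by $E_f$ the set that equals $\{t<f(\sigma)\}$ in the collar and $E_0$ outside it. The pair $(g,f)$ is \emph{critical} if $\frac d{d\lambda}P_g(E_{f+\lambda\xi})|_{\lambda=0}=0$ for all $\xi\in C^\infty(\Sigma)$. This holds whenever $\partial E_f$ is $s$-minimal.

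Fix $f\in C^2(\Sigma)$ with $|f|\le1$. Let $\rho$ be the function $t-f(\sigma)$, truncated at $\pm2$ and extended by $\pm2$ outside the collar, so that $E_f=\{\rho<0\}$. Take a smooth $\varsigma:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[\frac32,\infty)$, and set
\[
\zeta(x,y)=\sgn\big(\rho(y)-\rho(x)\big)\Big[1-\varsigma(\rho(x))\varsigma(\rho(y))-\varsigma(-\rho(x))\varsigma(-\rho(y))\Big].
\]
Thus $\zeta$ is antisymmetric. The bracket lies in $[0,1]$, and it equals $1$ unless $\rho(x)$ and $\rho(y)$ are both greater than $1$ or both less than $-1$.

\begin{lem}\label{lem:cal}
The limit $H(x)=\lim_{r\to0}\int_{d(x,y)>r}\zeta K\,dV_y$ exists and is bounded. For every measurable set $F$,
\begin{equation}\label{eq:cal}
P(F)-P(E_f)=\int_M(\chi_F-\chi_{E_f})H+\int_F\int_{F^c}(1-\zeta)K .
\end{equation}
In the coordinates $(\sigma,\rho)$, $|\rho|<1$, the function $h=HJ$ has two bounded derivatives in $\rho$. Along a sequence $(g_j,f_j)$ converging in $C^\infty\times C^2$ these bounds are uniform, and the functions
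\[
h_0=h(\cdot,0),\qquad b=\partial_\rho h(\cdot,0)
\]
converge pointwise to those of the limit.
\end{lem}

\begin{proof}
If $|\rho(x)|\ge\frac74$, the integrand vanishes for $y$ near $x$. Otherwise use product coordinates $x=(\sigma,t)$, $y=x+(w',w_n)$, and split the integral with an even cutoff in $w$. Near $w=0$ the sign in $\zeta$ is that of $w_n-f(\sigma+w')+f(\sigma)$. It agrees with the sign of $w_n-\nabla f(\sigma)\cdot w'$ outside the region where this last quantity is $O(|w|^2)$. By Lemma \ref{lem:K}, the integrand is therefore an odd function of $w$ plus a term whose absolute integral over $|w|<r$ is $O(r^{1-s})$. Replacing the condition $d>r$ by $|w|_{g(x)}>r$ also costs $O(r^{1-s})$. Hence the truncated integrals $H_r$ converge uniformly.

For $|\rho(x)|<1$ the bracket is $1$ and the two signs above do not depend on $t$. So the same bounds hold after differentiating in $t$. The remaining part of $H$ consists of integrals of a smooth kernel over the two sides of a translated graph, and is smooth in $t$. The uniform bound $O(r^{1-s})$ and Lemma \ref{lem:K} give the statement on sequences.

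Finally, antisymmetry gives $\int_F\int_{F^c}\zeta K\chi_{\{d>r\}}=\int_FH_r$. Letting $r\to0$ we get $P(F)=\int_FH+\int_F\int_{F^c}(1-\zeta)K$. The last term vanishes for $F=E_f$, and \eqref{eq:cal} follows.
\end{proof}

Let $L(\sigma,\rho;\sigma',\rho')$ be the function $K(x,y)J(x)J(y)$ in these coordinates, and let $L_0(\sigma,\sigma')$ be its value at $\rho=\rho'=0$. Write $[\psi]=\psi(\sigma)-\psi(\sigma')$. On $\cH=H^{(1+s)/2}(\Sigma)$ define
\[
Q(\psi,\xi)=\iint_{\Sigma\times\Sigma}[\psi][\xi]L_0+\int_\Sigma b\,\psi\xi .
\]
Since $L_0$ is comparable to $|\sigma-\sigma'|^{-n-s}$, this form is bounded and
\begin{equation}\label{eq:gar}
Q(\psi,\psi)\ge C^{-1}\|\psi\|_\cH^2-C\|\psi\|_{L^2}^2 .
\end{equation}

\begin{lem}\label{lem:exp}
Let $\psi,\xi\in C^1(\Sigma)$ with $|\psi|<1$. Then
\[
\frac d{d\lambda}\Big|_{\lambda=0}P(E_{f+\psi+\lambda\xi})=\int_\Sigma h_0\xi+Q(\psi,\xi)+R,
\]
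where $R$ is linear in $\xi$ and
\[
|R|\le C\|\psi\|_{C^1}\|\psi\|_\cH\|\xi\|_\cH+C\|\psi\|^2_\cH\|\xi\|_{C^1}.
\]
\end{lem}

\begin{proof}
For $F=E_{f+\psi}$ we have $1-\zeta=2\chi_{\{\rho(x)>\rho(y)\}}$ a.e.\ on $F\times F^c$. So \eqref{eq:cal} becomes
\begin{equation}\label{eq:graph}
P(E_{f+\psi})=P(E_f)+\int_\Sigma\int_0^{\psi}h\,d\rho\,d\sigma+\iint_{\Sigma\times\Sigma}[\psi]_+^2\,\bar L\big(\psi(\sigma),\psi(\sigma')\big),
\end{equation}
where, omitting the variables $\sigma,\sigma'$ on the left,
\[
\bar L(a,a')=2\iint_{0<\theta'<\theta<1}L\big(\sigma,a'+\theta(a-a');\sigma',a'+\theta'(a-a')\big)\,d\theta\,d\theta'.
\]
We have $\bar L(0,0)=L_0$ and, by Lemma \ref{lem:K},
\[
\bar L+|(\partial_a+\partial_{a'})\bar L|+|\sigma-\sigma'|\,|\partial_a\bar L|\le C|\sigma-\sigma'|^{-n-s}.
\]
Thus in \eqref{eq:graph} we have $|\bar L-L_0|\le C\|\psi\|_{C^1}L_0$, and the derivative of $\bar L$ in the direction $\xi$ is bounded by $C\|\xi\|_{C^1}L_0$. We may therefore differentiate under the integrals. It remains to note that $2\iint[\psi]_+[\xi]L_0=\iint[\psi][\xi]L_0$ and $h(\cdot,\psi)=h_0+b\psi+O(\psi^2)$.
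\end{proof}

In particular $(g,f)$ is critical if and only if $h_0=0$. For a smooth critical graph, \eqref{eq:graph} shows that $Q(\psi,\psi)$ is the second derivative of $P$ along any smooth variation with initial velocity $\psi\,\partial_t$. So index and nullity do not depend on the collar. In $\R^n$ this form was computed in \cite{DPW,FFMMM}.

\begin{rem}\label{rem:cont}
Let $(g_j,f_j)\to(g,f)$ in $C^\infty\times C^2$. The constants in \eqref{eq:gar} and Lemma \ref{lem:exp} can be taken independent of $j$. The coefficients $b$ and $|\sigma-\sigma'|^{n+s}L_0$ converge pointwise and boundedly. Hence $Q_j(\psi_j,\xi)\to Q(\psi,\xi)$ whenever $\psi_j\rightharpoonup\psi$ in $\cH$ and $\xi\in\cH$. In particular, $L^2$-normalized elements of $\ker Q_j$ subconverge in $L^2$ to an element of $\ker Q$.
\end{rem}

\section{Perturbations of the metric}\label{sec:metric}

We use the Caffarelli--Silvestre extension on manifolds \cite{ST,CFS2}. For a constant $c_s>0$,
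\begin{equation}\label{eq:ext}
P_g(F)=c_s\min_{U(\cdot,0)=\chi_F}\int_{M\times(0,\infty)}z^{1-s}\big(|\nabla_xU|^2+U_z^2\big)\,dV\,dz .
\end{equation}
The minimizer is $U_F=\int_F\cP_y\,dV_y$, where
\[
\cP_y(x,z)=\frac{z^s}{2^s\Gamma(s/2)}\int_0^\infty G_\tau(x,y)\,e^{-z^2/4\tau}\frac{d\tau}{\tau^{1+s/2}} .
\]

\begin{lem}\label{lem:P}
We have $|\nabla_{x,z}\cP_y|\le Cz^{s-1}(d(x,y)+z)^{-n-s}$, locally uniformly in $g$, and $\nabla_{x,z}\cP_y(x,z)$ is continuous in $(g,x,y,z)$. In normal coordinates at any point, $\delta^n\cP_{\delta y}(\delta x,\delta z)$ and its gradient in $(x,z)$ converge pointwise, as $\delta\to0$, to the Euclidean Poisson kernel $\cP^0(x-y,z)$ and its gradient.
\end{lem}

Let $E=E_f$ be as in Section \ref{sec:graph}. Integration over $E$ gives
\begin{equation}\label{eq:U}
|\nabla_{x,z}U_E|\le Cz^{s-1}(d(x,E)+z)^{-s}.
\end{equation}
For $\omega\in C_c(M\smallsetminus\overline E)$ put
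\begin{gather*}
\mathcal D_\omega(U,V)=c_s\int\omega\,z^{1-s}\big[(n-2)\nabla_xU\cdot\nabla_xV+nU_zV_z\big]\,dV\,dz,\\
\beta^g_\omega(\sigma)=2J(y)\,\mathcal D_\omega(U_E,\cP_y),\qquad y=(\sigma,f(\sigma)).
\end{gather*}
By Lemma \ref{lem:P} and \eqref{eq:U}, the function $\beta_\omega^g$ is bounded. It converges pointwise and boundedly along the sequences of Remark \ref{rem:cont}.

\begin{lem}\label{lem:var}
Let $\omega\in C_c^\infty(M\smallsetminus\overline E)$ and $g_r=e^{2r\omega}g$. Then $h_0^{g_1}-h_0^{g}=\int_0^1\beta_\omega^{g_r}\,dr$.
\end{lem}

\begin{proof}
For the metric $g_r$, the two terms in \eqref{eq:ext} are multiplied by $e^{(n-2)r\omega}$ and $e^{nr\omega}$. We thus minimize a smooth family of equivalent quadratic forms over a fixed affine space. Hence
\[
P_{g_1}(F)-P_g(F)=\int_0^1\mathcal D_\omega(U_F,U_F)\,dr,
\]
where the integrand is computed with $g_r$. Take $F=E_{f+\lambda\xi}$, so that $U_F-U_E=\int_\Sigma\int_0^{\lambda\xi}\cP_yJ\,d\rho\,d\sigma$. For $y$ near $\partial E$, the map $y\mapsto\nabla_{x,z}\cP_y$ is continuous into $L^2(\operatorname{supp}\omega\times(0,\infty),z^{1-s})$ and bounded uniformly in $r$. Differentiating at $\lambda=0$ gives the claim.
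\end{proof}

The next proposition is the main step towards Theorem \ref{thm:bumpy}.

\begin{prop}\label{prop:split}
Let $\varphi\in L^2(\Sigma)$. If $\int_\Sigma\beta^g_\omega\varphi=0$ for all $\omega\in C_c^\infty(M\smallsetminus\overline E)$, then $\varphi=0$.
\end{prop}

\begin{proof}
By approximation the hypothesis holds for continuous $\omega$. Take $\xi\in C(M)$ and $0\le\eta\in C_c((1,2))$, $\eta\ne0$, and let
\[
\omega_\delta(x)=\xi(x)\,\eta\big(d(x,E)/\delta\big).
\]
Fix $y\in\partial E$ and rescale $(x,z)$ by $\delta$ in normal coordinates at $y$, chosen so that $E$ converges to $\{x_n<0\}$. By Lemma \ref{lem:P} and \eqref{eq:U}, the part of $\delta^s\mathcal D_{\omega_\delta}(U_E,\cP_y)$ coming from outside the chart tends to $0$ uniformly in $y$. In the chart, the rescaled integrand is bounded by the integrable function
\[
Cz^{s-1}(1+z)^{-s}(1+|x|+z)^{-n-s}.
\]
So $\delta^s\mathcal D_{\omega_\delta}(U_E,\cP_y)$ is uniformly bounded, and it converges to $c_sA\,\xi(y)$ with
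\[
A=\int_{\R^n\times(0,\infty)}\eta(x_n)z^{1-s}\big[(n-2)\partial_nU^0\partial_n\cP^0+nU^0_z\cP^0_z\big].
\]
Here $U^0(x_n,z)$ is the extension of $\chi_{\{x_n<0\}}$. It is homogeneous of degree $0$, and $\int_{\R^{n-1}}\cP^0dx'=-\partial_nU^0$. Therefore $A=-\frac12\int\eta\,e'$, where
\[
e(t)=\int_0^\infty z^{1-s}\big[(n-2)(\partial_nU^0)^2+n(U^0_z)^2\big](t,z)\,dz=e(1)\,t^{-s}
\]
and $0<e(1)<\infty$. Thus $A>0$. Passing to the limit in $\delta^s\int\beta^g_{\omega_\delta}\varphi=0$, we find that $J\varphi$ is orthogonal to every continuous function on $\partial E$.
\end{proof}

\section{Proof of Theorem \ref{thm:bumpy}}\label{sec:proof1}

We first describe how critical pairs can accumulate. Given $\omega_1,\dots,\omega_\nu\in C_c^\infty(M\smallsetminus\overline{E_f})$ and $a\in\R^\nu$, write $g_a=e^{2\sum a_i\omega_i}g$. The case $\nu=0$ is allowed.

\begin{lem}\label{lem:lin}
Let $(g,f)$ be critical, with $f\in C^2$ and $|f|\le1$. Let $(g_{a_j},f+\psi_j)$ be critical, with $a_j\to0$, $\psi_j\to0$ in $C^1$ and $\lambda_j:=|a_j|+\|\psi_j\|_{L^2}>0$. Then a subsequence of $(a_j,\psi_j)/\lambda_j$ converges in $\R^\nu\times L^2$ to a nonzero pair $(a,\psi)\in\R^\nu\times\cH$ such that
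\begin{equation}\label{eq:lin}
Q(\psi,\xi)+\sum_{i}a_i\int_\Sigma\beta^g_{\omega_i}\xi=0\qquad\text{for all }\xi\in\cH .
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:exp} with the metric $g_{a_j}$ and $\psi=\psi_j$. The left side vanishes for smooth $\xi$, hence for all $\xi\in C^1$. By Lemma \ref{lem:var}, $|h_0|\le C|a_j|$. The choice $\xi=\psi_j$ and \eqref{eq:gar} give
\[
\|\psi_j\|_\cH^2\le C\lambda_j^2+C\|\psi_j\|_{C^1}\|\psi_j\|_\cH^2 .
\]
So $\psi_j/\lambda_j$ is bounded in $\cH$, and a subsequence converges weakly in $\cH$ and strongly in $L^2$. For fixed $\xi\in C^1$ we have $R=o(\lambda_j)$. Divide by $\lambda_j$ and use Remark \ref{rem:cont} and Lemma \ref{lem:var}. This gives \eqref{eq:lin} for $\xi\in C^1$, and then for $\xi\in\cH$ by density.
\end{proof}

\begin{rem}\label{rem:isol}
The case $\nu=0$ shows that a nondegenerate smooth $s$-minimal hypersurface is isolated among $s$-minimal hypersurfaces in the $C^1$ topology.
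\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:bumpy}]
The smooth open subsets of $M$ form a second countable space in the $C^1$ topology. So countably many collars suffice to write each of them as some $E_f$ with $|f|\le1$. Fix one collar and an integer $l$, and let
\[
\mathcal K=\{f:\ |f|\le1,\ \|f\|_{C^{2,1}}\le l\}.
\]
This set is compact in $C^2$, and on it the $C^2$ and $L^2$ topologies agree. For $\nu\ge1$, let $S_\nu\subset\mathcal G\times\mathcal K$ be the set of critical pairs with $\dim\ker Q\ge\nu$. It is closed by Lemma \ref{lem:cal} and Remark \ref{rem:cont}. The space $\mathcal G$ is Baire and second countable. So it is enough to show that each point of $S_\nu\smallsetminus S_{\nu+1}$ has a neighborhood in $S_\nu$ whose projection to $\mathcal G$ is nowhere dense.

Fix such a point and an orthonormal basis $e_1,\dots,e_\nu$ of its kernel. By Proposition \ref{prop:split} we can choose $\omega_1,\dots,\omega_\nu$ so that both maps
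\begin{equation}\label{eq:maps}
\varphi\mapsto\Big(\int_\Sigma\beta^g_{\omega_i}\varphi\Big)_i,\qquad
\varphi\mapsto\pi\varphi:=\Big(\int_\Sigma e_i\varphi\Big)_i
\end{equation}
are isomorphisms from $\ker Q$ to $\R^\nu$. In a small closed neighborhood $\mathcal N\subset S_\nu$ of our point, the supports of the $\omega_i$ do not meet $\overline{E_f}$. By Remark \ref{rem:cont} we may also assume that both maps are injective on $\ker Q$ at every point of $\mathcal N$. They are then isomorphisms.

The projection of $\mathcal N$ is closed, because $\mathcal K$ is compact. To see that its interior is empty, fix any $g\in\mathcal G$ and let
\[
Z=\{(a,f):\ |a|\le1,\ (g_a,f)\in\mathcal N\}.
\]
We claim that the projection of $Z$ to $\R^\nu$ has measure zero.

Apply Lemma \ref{lem:lin} at a point $(a,f)$ of $Z$. Testing \eqref{eq:lin} with $\xi\in\ker Q$ and using \eqref{eq:maps}, we see that every limit of normalized differences has the form $(0,\psi)$ with $0\ne\psi\in\ker Q$. In particular $\pi\psi\ne0$. So, as $(a',f')\to(a,f)$ in $Z$,
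\begin{equation}\label{eq:oO}
|a'-a|+\|f'-f\|_{L^2}=O(|\pi f'-\pi f|),\qquad|a'-a|=o(|\pi f'-\pi f|).
\end{equation}
Let $Z_j$ be the set of points at which the first estimate holds with constant $j$ within distance $1/j$. These sets cover $Z$. Split each $Z_j$ into finitely many pieces of diameter less than $1/j$. On each piece, $(a,f)$ is a Lipschitz function of $\pi f\in\R^\nu$. By the second estimate in \eqref{eq:oO}, the map $\pi f\mapsto a$ has zero derivative at every point of its domain. A Lipschitz extension of this map then has zero differential a.e.\ on that domain. By the area formula its image is null. This proves the claim and the theorem.
\end{proof}

\section{A local minimality property}\label{sec:min}

From now on $g$ is fixed. Let $\Sigma=\partial E$ be a smooth nondegenerate $s$-minimal hypersurface of index $k$, and take a collar with $E=E_0$. Approximate in $\cH$ the eigenfunctions of $Q$ with negative eigenvalue by smooth functions. We obtain $L^2$-orthonormal $e_1,\dots,e_k\in C^\infty(\Sigma)$ such that $Q$ is negative definite on their span and
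\begin{equation}\label{eq:pos}
Q(\psi,\psi)+\Lambda|\pi\psi|^2\ge2\gamma\|\psi\|_{L^2}^2,\qquad\pi\psi=\Big(\int_\Sigma e_i\psi\Big)_i,
\end{equation}
for some $\Lambda>0$ and $\gamma\in(0,1)$. Fix $\varrho\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and define
\[
\Pi(u)=\Big(\frac12\int(u-u_E)\,e_i(\sigma)\varrho(t)\,d\sigma\,dt\Big)_i\in\R^k .
\]

\begin{prop}\label{prop:min}
There is $\delta_0>0$ such that $P(F)>P(E)$ for every measurable set $F$ with $\Pi(u_F)=0$ and $0<|F\triangle E|\le\delta_0$.
\end{prop}

\begin{proof}
The case $\Sigma=\emptyset$ is obvious. Otherwise we use \eqref{eq:cal} with $f=0$.

\emph{Step 1: truncation of $Q$.} Let $Q_r$ be the form $Q$ with the double integral restricted to $|\sigma-\sigma'|>r$. We claim that for small $r$
\begin{equation}\label{eq:Qr}
Q_r(\psi,\psi)+\Lambda|\pi\psi|^2\ge\gamma\|\psi\|_{L^2}^2\qquad\text{for all }\psi\in L^2(\Sigma).
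\end{equation}
If not, take unit vectors $\psi_r$ that violate it, with $r\to0$. Their truncated double integrals are bounded. Let $A_{r_1}$ be the operator that averages over the annuli $r_1<|\sigma-\sigma'|<2r_1$. It is compact, and $\|\psi_r-A_{r_1}\psi_r\|_{L^2}^2\le Cr_1^{1+s}$ for $r<r_1$. Hence $\psi_r$ subconverges in $L^2$. By Fatou's lemma the limit contradicts \eqref{eq:pos}.

We fix $r$ so that \eqref{eq:Qr} holds and $w_r(\sigma):=\int_{|\sigma-\sigma'|>r}L_0\,d\sigma'\ge1+\sup|b|$.

\emph{Step 2: the contribution near $\Sigma$.} Let $T=\{|t|<t_0\}$, with $t_0<1$ to be chosen, and set
\[
\psi(\sigma)=\int_{-t_0}^{t_0}(\chi_F-\chi_E)\,dt,\qquad
\mu(\sigma)=\int_{-t_0}^{t_0}t\,(\chi_F-\chi_E)\,dt .
\]
The integrand of $\mu$ equals $|t|\chi_{F\triangle E}$. Let $I(\sigma,\sigma')$ be the area of the set of $(t,t')$ such that $-t_0<t'<t<t_0$, $(\sigma,t)\in F$ and $(\sigma',t')\notin F$. Integrating over $(-t_0,t_0)$ we have
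\[
\int\chi_F\,dt=t_0+\psi,\qquad\int(t+t_0)\chi_F\,dt=\tfrac12t_0^2+\mu+t_0\psi .
\]
Expanding $\chi_F(\sigma,t)(1-\chi_F(\sigma',t'))$ and symmetrizing, we get
\[
I(\sigma,\sigma')+I(\sigma',\sigma)=\mu(\sigma)+\mu(\sigma')-\psi(\sigma)\psi(\sigma')
=\tfrac12[\psi]^2+\epsilon_F(\sigma)+\epsilon_F(\sigma'),
\]
where $\epsilon_F:=\mu-\frac12\psi^2$. Taking $\sigma'=\sigma$ shows that $\epsilon_F\ge0$.

In $T$ we have $|h-tb|\le Ct_0|t|$. For pairs in $T\times T$ with $|\sigma-\sigma'|>r$ we have $|L-L_0|\le Ct_0$ and $1-\zeta=2\chi_{\{t>t'\}}$ a.e. So these pairs, together with the first integral in \eqref{eq:cal} taken over $T$, contribute at least
\[
\frac12Q_r(\psi,\psi)+\int_\Sigma(2w_r+b)\,\epsilon_F-Ct_0\int_\Sigma\mu
\ \ge\ (\gamma-Ct_0)\int_\Sigma\mu-\frac\Lambda2|\pi\psi|^2 .
\]
We fix $t_0$ with $Ct_0\le\gamma/2$.

\emph{Step 3: the contribution away from $\Sigma$.} Let $V=|(F\triangle E)\smallsetminus T|$. The condition $\Pi(u_F)=0$ gives $|\pi\psi|\le CV$, and $H$ is bounded. Hence $-\frac\Lambda2|\pi\psi|^2$ and the first integral in \eqref{eq:cal} over $T^c$ have a sum at least $-C_1V$, with $C_1$ independent of $F$.

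Let $x\in F\smallsetminus(E\cup T)$. For small $r_1$, the annulus $r_1<d(x,y)<2r_1$ lies in $E^c$. On a fixed fraction of it we have $\rho(y)\le\rho(x)$, and so $\zeta(x,y)\le0$. Therefore
\[
\int_{F^c}(1-\zeta(x,y))K(x,y)\,dV_y\ge C^{-1}r_1^{-s}-Cr_1^{-n-s}\delta_0 .
\]
Choosing first $r_1$ and then $\delta_0$, we make the right side at least $C_1+1$. In the same way, the integral over $x\in F\cap E$ is at least $C_1+1$ for each $y\in E\smallsetminus(F\cup T)$.

These two families of pairs are disjoint from each other and from $T\times T$. Since $1-\zeta\ge0$ everywhere, we conclude that
\[
P(F)-P(E)\ge\frac\gamma2\int_\Sigma\mu+V>0. \qedhere
\]
\end{proof}

\section{The homology of a single level}\label{sec:level}

The functional $\cE_\e$ is coercive and of class $C^2$ on $\HH$. For a suitable scalar product its gradient is a compact perturbation of the identity. So it satisfies the Palais--Smale condition and has Fredholm Hessians. Testing with $(\pm u-1)_+$ shows that its critical points satisfy $|u|\le1$. They are thus the solutions of the fractional Allen--Cahn equation considered in \cite{CFS}.

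Let $\cA_m$ be the family of sets $E$ such that $u_E$ is an $L^1$ limit of critical points of $\cE_{\e_j}$ of Morse index at most $m$, with $\e_j\to0$. We use the following convergence and regularity results. They are the only source of the restriction on $n$.

\begin{thm}[{\cite[Sections 1.4 and 1.5]{CFS}}]\label{thm:CFS}
Let $3\le n<n_s^*$ and $m\ge0$.
\begin{enumerate}
\item If $u_j$ is a critical point of $\cE_{\e_j}$ of index at most $m$ and $\e_j\to0$, then along a subsequence $u_j\to u_E$ in $\HH$ and $\cE_{\e_j}(u_j)\to P(E)$, for some $E\in\cA_m$.
\item The boundaries of the sets in $\cA_m$ are smooth, possibly empty, $s$-minimal hypersurfaces. They satisfy uniform $C^{1,\alpha}$ and separation estimates, so that $\cA_m$ is compact in the $C^1$ topology.
\end{enumerate}
\end{thm}

In the rest of the paper $3\le n<n_s^*$, the metric is bumpy and $m$ is fixed. By Remark \ref{rem:isol}, the family $\cA_{m+1}$ is finite. We also need a standard fact from Morse theory.

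\begin{lem}\label{lem:MP}
Let $\mathcal F$ be a $C^2$ function on a Hilbert manifold and let $c_1<c_2$. Suppose that $\{\mathcal F\le c_2+1\}$ is complete, and that on this set $\mathcal F$ satisfies the Palais--Smale condition and has Fredholm Hessians. If all critical points with value in $[c_1,c_2]$ have index greater than $m+1$, then
\[
H_q(\{\mathcal F<c_2\},\{\mathcal F<c_1\})=0\qquad\text{for }q\le m+1 .
\]
In particular the inclusion induces isomorphisms in degrees $q\le m$.
\end{lem}

\begin{proof}
The index is lower semicontinuous, so the hypothesis persists on a slightly larger interval. A given relative cycle has compact support, and so is still a relative cycle for slightly lower levels. By the Marino--Prodi theorem \cite{MP} we can approximate $\mathcal F$ in $C^2$ by a Palais--Smale function whose critical points in this range are nondegenerate and close to those of $\mathcal F$. They have index greater than $m+1$. So the cycle is a relative boundary if $q\le m+1$; see \cite[Chapter I]{Ch}.
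\end{proof}

The next proposition is the main tool for Theorems \ref{thm:morse} and \ref{thm:index}. The idea of combining a strong minimax property with concavity along a family of diffeomorphisms is taken from \cite{MN}. Related $\Gamma$-convergence arguments appear in \cite{JS,DP}.

\begin{prop}\label{prop:level}
Let $c\ge0$ and $\eta>0$ be such that $P(\cA_{m+1})\cap[c-\eta,c+\eta]\subset\{c\}$. Let $\mathcal S$ be any finite set of smooth $s$-minimal hypersurfaces of perimeter $c$ which contains all those of perimeter $c$ coming from $\cA_{m+1}$. Then, for small $\e$ and $q\le m$,
\[
\dim H_q(X^{c+\eta},X^{c-\eta})=\#\{\Sigma\in\mathcal S:\ \Sigma\text{ has index }q\}.
\]
\end{prop}

\begin{proof}
Since $\cE_\e(0)\to\infty$, the origin lies outside all the sublevels used below. Constants are independent of $\e$ and are chosen to work for every member of $\mathcal S$.

\emph{Step 1: local coordinates.} Fix $\partial E\in\mathcal S$, of index $k$, and use the notation of Section \ref{sec:min}. For small $a\in\R^k$ let
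\[
\Phi_a(\sigma,t)=\Big(\sigma,\ t+\varrho(t)\sum a_ie_i(\sigma)\Big),
\]
extended by the identity, and let $T_au=u\circ\Phi_a^{-1}$. The map $(a,u)\mapsto T_au$ is continuous with values in $\HH$. A change of variables in $\cE_\e(T_av)$ moves the dependence on $a$ to the kernel and the Jacobians. By Lemma \ref{lem:K}, all $a$-derivatives of $K(\Phi_ax,\Phi_ay)$ are $O(K(x,y))$. So $\Psi(a)=\cE_\e(T_au_E)$ is smooth. It does not depend on $\e$, and it has a nondegenerate local maximum at $0$, with value $c$.

Fix $D=\{|a|\le r\}$ on which the Hessian of $\Psi$ is negative definite, and $\eta_1>0$ with $\Psi<c-2\eta_1$ on $\partial D$. Put $\mathsf n(v)=\|v-u_E\|_\HH+\e^{-s}\int W(v)$. The same change of variables gives
\begin{equation}\label{eq:C2}
\|a\mapsto\cE_\e(T_av)-\Psi(a)\|_{C^2(D)}\le C\,\mathsf n(v)\qquad\text{if }\mathsf n(v)\le1 .
\end{equation}

Let $\|\cdot\|_{-1}$ be the norm of $H^{-1}(M)$. The map $(a,u)\mapsto\Pi(T_a^{-1}u)$ is smooth on $D\times H^{-1}$, and equals $-a$ when $u=u_E$ and $a$ is small. By the implicit function theorem, every $u\in\HH$ close to $u_E$ in $H^{-1}$ can be written as
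\[
u=T_av,\qquad\Pi(v)=0,
\]
with $a=a(u)$ and $v=v(u)$ continuous. Moreover $a(T_au_E)=a$ for small $a$. Define
\[
\mathcal U=\{u\in\HH:\ \|u-u_E\|_{-1}<3\delta,\ \cE_\e(u)\le c+\delta\}.
\]
Then
\begin{equation}\label{eq:small}
\sup_\e\ \sup_{u\in\mathcal U}\ \big(|a(u)|+\mathsf n(v(u))\big)\to0\qquad\text{as }\delta\to0 .
\end{equation}
Indeed, a sequence of such $u$ with $\delta\to0$ converges weakly to $u_E$ in $\HH$. By lower semicontinuity the quadratic part of the energy tends to $c$ and the potential part tends to $0$. So the convergence is strong, and \eqref{eq:small} follows.

\emph{Step 2: a contraction.} Cover $M$ by finitely many small geodesic balls $B(x_i,r_*)$. For $\theta\in[0,1]$ let $O_\theta=M\smallsetminus\bigcup_iB(x_i,\theta r_*)$ and
\[
v_\theta=u_E+\chi_{O_\theta}(v-u_E).
\]
Characteristic functions of balls are multipliers of the Sobolev spaces of order in $(0,\frac12)$ \cite{S}, and by scaling the bound does not depend on the radius. The multipliers $\chi_{O_\theta}$ are strongly continuous in $\theta$ on $L^2$, hence on $\HH$ by interpolation and density. Also $W(v_\theta)\le W(v)$. Thus $v_\theta$ is continuous in $(\theta,v)$, joins $v$ to $u_E$, and satisfies $\mathsf n(v_\theta)\le C\mathsf n(v)$.

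By \eqref{eq:C2} and \eqref{eq:small} we can fix $\delta$ with the following properties. The $H^{-1}$ balls of radius $3\delta$ around the points $\pm u_E$, $\partial E\in\mathcal S$, are disjoint. For $u\in\mathcal U$ we have $|a(u)|<r$ and $\|v-u_E\|_{L^1}\le\delta_0$. Finally, for $u\in\mathcal U$ and all $\theta$,
\begin{equation}\label{eq:conc}
a\mapsto\cE_\e(T_av_\theta)\ \text{ is concave, less than $c+\eta$ on $D$, less than $c-\eta_1$ on $\partial D$.}
\end{equation}

\emph{Step 3: consequences of minimality.} Let $\e_j\to0$ and let $u_j=T_{a_j}v_j$ belong to the corresponding sets $\mathcal U$. We claim that
\begin{equation}\label{eq:gamma}
\limsup\cE_{\e_j}(v_j)\le c\quad\Longrightarrow\quad\mathsf n(v_j)\to0 .
\end{equation}
Any weak limit of $v_j$ has the form $u_F$, with $\Pi(u_F)=0$, $|F\triangle E|\le\delta_0$ and $P(F)\le c$. By Proposition \ref{prop:min}, $F=E$. We conclude as for \eqref{eq:small}.

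It follows that there is $\kappa\in(0,\delta)$ such that, for $\e<\kappa$,
\begin{equation}\label{eq:ann}
\delta\le\|u-u_E\|_{-1}\le2\delta\ \text{ and }\ \cE_\e(u)\le c+\kappa
\quad\Longrightarrow\quad\cE_\e(v)\ge\cE_\e(u)+\kappa .
\end{equation}
Otherwise \eqref{eq:gamma} applies to a sequence of counterexamples with $\kappa\to0$. Along a subsequence $u_j\to T_au_E$, and $a\ne0$ because $\|u_j-u_E\|_{-1}\ge\delta$. By \eqref{eq:C2}, $\cE_{\e_j}(v_j)-\cE_{\e_j}(u_j)\to\Psi(0)-\Psi(a)>0$, a contradiction.

\emph{Step 4: localization.} Let $\vartheta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\delta]$ and to $0$ on $[2\delta,\infty)$. For a small $\alpha>0$ with $3\alpha<\min(\kappa,\eta,\eta_1)$, put
\[
\mathcal F=\cE_\e-2\alpha\Theta,\qquad\Theta(u)=\sum_{\partial E\in\mathcal S}\sum_\pm\vartheta(\|u\pm u_E\|_{-1}).
\]
The gradient of $\Theta$ is compact, so $\mathcal F$ satisfies the Palais--Smale condition and has Fredholm Hessians. Let $u$ be a critical point of $\mathcal F$ with value in $[c-\alpha,c+\alpha]$.

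Suppose first that $\delta\le\|u-u_E\|_{-1}\le2\delta$. Then $(-\Delta)^{s/2}u$ is a linear combination of $W'(u)$ and $(1-\Delta)^{-1}(u-u_E)$. Since $W'$ is Lipschitz, iteration gives $u\in H^{1+s}$. So the curve $\lambda\mapsto T_{\lambda a}v$, where $u=T_av$, is differentiable in $\HH$. Its velocity at $\lambda=1$ is the derivative of $u$ along a smooth vector field, and has $H^{-1}$ norm at most $C\|u\|_{L^2}\le C$. By concavity and \eqref{eq:ann}, the derivative of $\mathcal F$ along this curve is at most $-\kappa+C\alpha$. This is negative for small $\alpha$, so this case does not occur.

Therefore $\Theta$ is constant near $u$, and $u$ is a critical point of $\cE_\e$ with the same index. Either $\cE_\e(u)\in[c+\alpha,c+3\alpha]$, or $\cE_\e(u)\in[c-\alpha,c+\alpha]$ and $u$ is at distance more than $2\delta$ from all the $\pm u_E$. In both cases Theorem \ref{thm:CFS} shows that the index exceeds $m+1$ when $\e$ is small.

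Now consider
\[
Y:=\{\mathcal F<c-\alpha\}\subset X^{c+\alpha}\subset\{\mathcal F<c+\alpha\}\subset X^{c+\eta}.
\]
Apply Lemma \ref{lem:MP} to $\mathcal F$, and to $\cE_\e$ using Theorem \ref{thm:CFS} again. Each composition of two consecutive inclusions induces isomorphisms in degrees $q\le m$. Hence so does each inclusion. The same holds for $X^{c-\eta}\subset X^{c-\alpha}$. By the five lemma and excision, for $q\le m$,
\begin{equation}\label{eq:sum}
H_q(X^{c+\eta},X^{c-\eta})\cong H_q(X^{c+\eta},X^{c-\alpha})\cong H_q(Y,X^{c-\alpha})\cong\bigoplus_{\partial E\in\mathcal S}H_q(Y_E,Y_E^-).
\end{equation}
Here $Y_E$ and $Y_E^-$ are the intersections of $Y$ and $X^{c-\alpha}$ with $\{\|u-u_E\|_{-1}<3\delta\}$. They are subsets of $\mathcal U$. All the isomorphisms are induced by inclusions.

\emph{Step 5: the local groups.} By \eqref{eq:gamma}, $\cE_\e(v)>c-\alpha/2$ on $\mathcal U$ for small $\e$. On $Y_E^-$ we therefore have
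\begin{equation}\label{eq:drop}
\cE_\e(T_av)<\cE_\e(v)-\alpha/2 .
\end{equation}
By \eqref{eq:C2} this forces $|a|\ge r_0$ on $Y_E^-$, for some $r_0\in(0,r)$.

Choose $r'>0$, before $\alpha$, so that $\|T_au_E-u_E\|_{-1}<\delta$ and $a(T_au_E)=a$ on $D'=\{|a|\le r'\}$. For small $\alpha$ we have $\Psi<c-\alpha$ on $\partial D'$. Then $a\mapsto T_au_E$ and $u\mapsto a(u)$ are maps of pairs
\[
(D',\partial D')\to(Y_E,Y_E^-)\to(\R^k,\R^k\smallsetminus\{0\}),
\]
and their composition is the inclusion. Hence $H_k(Y_E,Y_E^-)\ne0$.

For the upper bound, let $\hat a=ra/\max(|a|,r_0)$. We deform $u=T_av\in Y_E$ along the two consecutive paths
\[
\theta\mapsto T_{(1-\theta)a+\theta\hat a}\,v,\qquad\theta\mapsto T_{\hat a}\,v_\theta .
\]
By \eqref{eq:conc} both stay in $X^{c+\eta}$. If $u\in Y_E^-$, the energy decreases along the first path, by concavity and \eqref{eq:drop}. It is less than $c-\eta_1$ along the second, because $\hat a\in\partial D$. So the inclusion $(Y_E,Y_E^-)\to(X^{c+\eta},X^{c-\alpha})$ is homotopic to $u\mapsto T_{\hat a}u_E$, which factors through $(D,\partial D)$.

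By \eqref{eq:sum} this inclusion is injective on $H_q$ for $q\le m$. Hence in these degrees $H_q(Y_E,Y_E^-)$ is $\mathbb Z_2$ if $q=k$ and $0$ otherwise. The argument includes the case $k=0$, where $D$ is a point and $Y_E^-=\emptyset$. The proposition now follows from \eqref{eq:sum}.
\end{proof}

\section{Proof of Theorems \ref{thm:morse} and \ref{thm:index}}\label{sec:proof2}

\begin{proof}[Proof of Theorem \ref{thm:morse}]
Let $\partial E$ be a smooth $s$-minimal hypersurface of index $q\le m$. Suppose $E\notin\cA_{m+1}$. We could then apply Proposition \ref{prop:level} at the level $P(E)$ both with and without $\partial E$ in $\mathcal S$, and obtain two values for the same dimension. So $E\in\cA_{m+1}$, and $N_q$ is finite.

Fix $c_*>\max P(\cA_{m+1})$. By Theorem \ref{thm:CFS}, for small $\e$ all critical points of $\cE_\e$ in $\HH$ with energy at least $c_*$ have index greater than $m+1$. Apply Lemma \ref{lem:MP} in $\HH$ and let $c_2\to\infty$. We find that $\{u\in\HH:\cE_\e(u)<c_*\}$ has the homology of a point in degrees $q\le m$. This set does not contain $0$, so it is a double cover of $X^{c_*}$. The Gysin sequence then gives
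\begin{equation}\label{eq:top}
H_q(X^{c_*})\xrightarrow{\ \cong\ }H_q(X)=\mathbb Z_2\qquad\text{for }q\le m .
\end{equation}

Take $\eta$ small and filter $X^{c_*}$ by the sets $X^{c\pm\eta}$, $c\in P(\cA_{m+1})$, starting from $X^{-\eta}=\emptyset$. In degrees $q\le m$, the homology of the pairs $(X^{c+\eta},X^{c-\eta})$ is given by Proposition \ref{prop:level}. That of the other consecutive pairs vanishes by Lemma \ref{lem:MP}. So the dimensions in degree $q$ add up to $N_q$. By the exact sequence of a triple, $\sum_{q\le m}(-1)^{m-q}\dim H_q$ is subadditive along the filtration. Together with \eqref{eq:top}, this gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Take $m=p$. By \eqref{eq:top}, $c:=\ell_p$ is finite. Choose $\eta$ as in Proposition \ref{prop:level}. For small $\e$ we have $c-\eta<\ell_p(\e)<c+\eta$. So some class in $H_p(X^{c+\eta})$ does not come from $X^{c-\eta}$, and $H_p(X^{c+\eta},X^{c-\eta})\ne0$. By Proposition \ref{prop:level} there is a smooth $s$-minimal hypersurface of perimeter $c$ and index $p$.
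\end{proof}

\section{Appendix}

We use the Minakshisundaram--Pleijel expansion \cite[Chapter 2]{BGV}. For $0<\tau\le1$,
\begin{equation}\label{eq:heat}
G_\tau(x,y)=(4\pi\tau)^{-n/2}e^{-d(x,y)^2/4\tau}\sum_{j=0}^N\tau^ja_j(x,y)+R_N(\tau,x,y).
\end{equation}
The $a_j$ are smooth and supported near the diagonal, and $a_0(x,x)=1$. For any given $l$ and large $N$ we have $\|R_N(\tau)\|_{C^l}\le C\tau$. For $\tau\ge1$, $G_\tau-1/|M|$ decays exponentially in every $C^l$ norm. The parametrix construction makes these bounds locally uniform in $g$, and $G_\tau$ continuous in $g$. The continuity statements in the two lemmas then follow by dominated convergence.

\begin{proof}[Proof of Lemma \ref{lem:K}]
Integrate \eqref{eq:heat} against $2\tau^{-1-s/2}$. The remainder and the range $\tau\ge1$ give functions of class $C^l$. The term $j=0$ gives $c_{n,s}a_0d^{-n-s}$ plus a smooth function. A term with $j\ge1$ gives $a_jF_j(d^2)$, where $|F_j^{(i)}(r)|\le Cr^{1-i-(n+s)/2}$ because $\tau^j\le\tau$ and $n+s>2$. The function $d(x,x+w)^2$ is smooth and equals $|w|^2_{g(x)}+O(|w|^3)$. This proves the expansion. The lower bound follows from it near the diagonal, and from $G_\tau>0$ elsewhere.
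\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:P}]
For $z\le1$, differentiate under the integral and use \eqref{eq:heat}. The two Gaussian factors combine into $e^{-(d^2+z^2)/4\tau}$, and we obtain
\[
|\partial_z\cP_y|\le Cz^{s-1}(d+z)^{-n-s},\qquad|\nabla_x\cP_y|\le Cz^s(d+z)^{-n-s-1}.
\]
For $z\ge1$, replace $G_\tau$ by $G_\tau-1/|M|$. This changes $\cP_y$ by a constant, and shows that its gradient decays exponentially in $z$. Finally, after the substitution $\tau=\delta^2\tau'$, only the term $j=0$ of \eqref{eq:heat} survives as $\delta\to0$. It gives the Euclidean kernel.
\end{proof}

\end{document}
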